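\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[breaklinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\arrA}{\mathsf{A}}
\newcommand{\arrB}{\mathsf{B}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\sfirst}{\mathsf{first}}
\newcommand{\sstart}{\mathsf{start}}
\newcommand{\spos}{\mathsf{pos}}
\newcommand{\schunk}{\mathsf{chunk}}
\newcommand{\sones}{\mathsf{ones}}

\title{Encoding Range Majority by Recolouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}
\maketitle

\begin{abstract}
Fix $\tau\in(0,1/2]$. An element is a $\tau$-majority of a range of an
array if it fills at least a $\tau$ fraction of that range.
Gawrychowski and Nicholson [WADS 2017] proved that an array of length
$n$ can be replaced by $\Oh(n\lg(1/\tau))$ bits from which a position
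of every $\tau$-majority of a given range is found in $\Oh(1/\tau)$
time. Both bounds are optimal. We give a short proof of this theorem.
Its main step shows that any array can be recoloured, without changing
the answer to any query, so that the colours have a geometrically
decaying tail. The data structure is then a constant number of
non-decreasing integer sequences. One construction serves all values
of $\tau$, and the only result used without proof is constant time
select on an uncompressed bit vector.
\end{abstract}

\section{Introduction}

The search for the frequent elements of a list goes back to the voting
algorithm of Boyer and Moore~\cite{BM91} and its extension to smaller
thresholds by Misra and Gries~\cite{MG82}. An element is called a
\emph{$\tau$-majority} of a list of length $m$ if it occurs there at
least $\tau m$ times. In the range version of the problem, due to
Karpinski and Nekrich~\cite{KN08}, an array $\arrA$ of length $n$ and
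the threshold $\tau$ are known in advance, and each query asks for the
$\tau$-majorities of a subarray.

A query may have $\lfloor 1/\tau\rfloor$ answers, so the natural
target is $\Oh(1/\tau)$ time.\footnote{We work in the word-RAM with
  $\Omega(\lg n)$-bit words and the usual arithmetic, including
  multiplication and division. Logarithms are binary, and hidden
  constants depend on neither $n$ nor $\tau$.} Durocher et
al.~\cite{DHMNS13} reached this target, and Belazzougui et
al.~\cite{BGMNN21} did so in space close to the zero-th order entropy
of $\arrA$. That can still be $\Theta(n\lg n)$ bits, and a structure
that reports the elements themselves cannot avoid this, because
queries of length one reveal the array.

An \emph{encoding} answers queries after $\arrA$ has been discarded,
and it can be much smaller if it only has to report positions. A
\emph{range $\tau$-majority position query} asks for one position
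inside the query range for each distinct $\tau$-majority of that
range. Navarro and Thankachan~\cite{NT16} showed that
$\Theta(n\lg(1/\tau))$ bits are necessary and sufficient for such
queries. Their query time is not optimal in general: for constant
$\tau$ it is $\Oh(\lg n)$. Gawrychowski and Nicholson then obtained
optimal space and time together.

\begin{theorem}[\cite{GN17}, Theorem 2]
\label{thm:main}
Let $\tau\in(0,1/2]$. Every array of length $n$ has an encoding of
$\Oh(n\lg(1/\tau))$ bits on which a range $\tau$-majority position
query takes $\Oh(1/\tau)$ time in the worst case.
\end{theorem}

Their proof keeps bit vectors for the frequent elements on each of
$\lg n$ levels, prunes them from the top down with a charging
argument, and links the levels by pointers. To afford the pointers, it
handles short queries by one of two separate methods, according to
whether $1/\tau$ is below $\sqrt{\lg n}$. One of these tabulates the
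answers of a second, slower encoding. Counting occurrences needs
another case distinction: P\v{a}tra\c{s}cu's compressed bit
vectors~\cite{P08} suffice when $1/\tau$ is polylogarithmic, and a
pair of wavelet trees is added otherwise.

In this paper we prove Theorem~\ref{thm:main} without these
components, by changing the array before building anything on it.
Define a \emph{majority set} of a range to be the set of all positions
in the range that hold one particular $\tau$-majority of it.

\begin{theorem}
\label{thm:recolour}
For every array $\arrA$ of length $n$ and every $\tau\in(0,1/2]$,
there is an array $\arrB$ of length $n$, whose entries are
\emph{colours} $1,\ldots,\sigma$ with $\sigma\le n$, such that:
\begin{enumerate}
\item every range has the same majority sets in $\arrA$ and in
  $\arrB$;
\item for every integer $c\ge 0$, at most $n(1-\tau/8)^c$ entries of
  $\arrB$ exceed $c$.
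\end{enumerate}
\end{theorem}

The closest earlier construction is that of Navarro and
Thankachan~\cite{NT16}. They merge the ranges in which an element is a
majority into segments, and pack disjoint segments into
$\Oh((1/\tau)\lg n)$ shared bit vectors, all of which a query
inspects. We borrow the segments and the idea of packing them, and
make two changes. First, each colour is chosen to cover half of what
remains, which yields the geometric tail. Second, we form the segments
with threshold $\tau/2$, which lets us forget their boundaries
afterwards.

To query $\arrB$ we follow the scheme of Durocher et
al.~\cite{DHMNS13}, also used in~\cite{BGMNN21,GN17}: read a stored
list of $\Oh(1/\tau)$ candidates, then count their occurrences in one
batch. Because of the geometric tail, candidates can simply be named
by their colours, and a linear scan is fast enough for the counting.

\paragraph{Implications.}
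Our query algorithm returns the leftmost position and the exact
frequency of each $\tau$-majority. If query time is ignored,
Theorem~\ref{thm:recolour} also gives a space bound with leading
constant one.

\begin{corollary}
\label{cor:space}
Given $n$ and $\tau$, the majority sets of all ranges of an array can
be recovered from $n\lg(1/\tau)+\Oh(n)$ bits.
\end{corollary}

\paragraph{Lower Bound.}
A separate result of Gawrychowski and Nicholson~\cite{GN17}, which we
do not reprove, says that for $\tau=1/k$ with integer $k\ge2$, merely
deciding whether a range has a $\tau$-majority takes
$n\lg(k/e)-\Oh(k^4\lg k)$ bits. For such $\tau$,
Corollary~\ref{cor:space} is thus tight up to an additive $\Oh(n)$
whenever $k^4\lg k=\Oh(n)$.

\paragraph{Related Work.}
Encodings have also been studied for range minimum, top-$k$ and mode
queries. Jo and Satti~\cite{JS25} survey these together with range
majority.

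\section{Preliminaries}

Positions are numbered from $0$. A \emph{range} is a non-empty set of
positions $[i,j)=\{i,\ldots,j-1\}$, and $\arrA[i,j)$ is the
corresponding subarray. We assume $n\ge2$ and $\tau\ge1/n$, since all
thresholds $\tau\le1/n$ give the same answers. Throughout,
$k=\lceil1/\tau\rceil$, so $2\le k\le n$. All integers we handle are
polynomial in $n$ and fit in $\Oh(1)$ words.

\begin{lemma}[\cite{C96,M96}]
\label{lem:select}
A bit vector of length $N$ can be stored in $\Oh(N)$ bits so that
$\select(r)$, the position of its $r$-th one (counting from $r=0$), is
computed in $\Oh(1)$ time.
\end{lemma}

Call a sequence \emph{compact} if it consists of $\Oh(n)$ non-negative
integers of value $\Oh(nk)$ in non-decreasing order. Apart from $n$
and $k$, our encoding contains only a constant number of compact
sequences, each in the representation of Elias and
Fano~\cite{E74,F71}.

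\begin{lemma}
\label{lem:compact}
A compact sequence $a_0,a_1,\ldots$ can be stored in $\Oh(n\lg k)$
bits so that any term is read in $\Oh(1)$ time.
\end{lemma}

\begin{proof}
Write each $a_r\bmod k$ in $\lceil\lg k\rceil$ bits. The numbers
$\lfloor a_r/k\rfloor+r$ are strictly increasing and $\Oh(n)$. Mark
them in a bit vector and apply Lemma~\ref{lem:select}. Then
$\lfloor a_r/k\rfloor=\select(r)-r$. \qed
\end{proof}

We also need a classical covering property of intervals, usually
attributed to Rad\'o~\cite{R28}.

\begin{lemma}
\label{lem:cover}
Every finite family of ranges has a subfamily of pairwise disjoint
ranges that covers at least half of the union of the family.
\end{lemma}

\begin{proof}
Take a minimal subfamily with the same union. No member contains
another, so we can list them as $I_1,I_2,\ldots$ with both endpoints
increasing. The range $I_t$ lies entirely to the left of $I_{t+2}$, as
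otherwise these two would cover $I_{t+1}$. Hence the odd-numbered
ranges are pairwise disjoint, and so are the even-numbered ones. One
of the two classes covers at least half of the union. \qed
\end{proof}

\section{Upper Bound}

\subsection{Segment Decomposition}

Say that a range $Q$ is \emph{dense} for an element $x$ of $\arrA$ if
$x$ occurs at least $\tau|Q|/2$ times in it. The \emph{segments} of
$x$ are the maximal ranges contained in the union of all ranges that
are dense for $x$. Segments of different elements are regarded as
different, even if they have the same endpoints. A segment of $x$
\emph{owns} the occurrences of $x$ inside it.

Every range that is dense for $x$ lies in exactly one segment of $x$.
In particular, since $\{p\}$ is dense for $\arrA[p]$, every position
$p$ has exactly one owner.

\begin{lemma}
\label{lem:segments}
Let $S$ be a segment.
\begin{enumerate}
\item[(a)] $S$ owns at least $\tau|S|/4$ positions.
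\item[(b)] If a range $Q$ meets $S$ but is not contained in $S$, then
  $S$ owns fewer than $\tau|Q\cap S|$ positions of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a segment of $x$.

(a) $S$ is a union of ranges that are dense for $x$. By
Lemma~\ref{lem:cover}, some pairwise disjoint ones among them have
total length at least $|S|/2$. These contain at least $\tau|S|/4$
occurrences of $x$.

(b) $Q$ contains a position $p\notin S$ adjacent to $Q\cap S$. The
range $(Q\cap S)\cup\{p\}$ has length at most $2|Q\cap S|$. If $x$
occurred at least $\tau|Q\cap S|$ times in $Q\cap S$, this range would
be dense for $x$, and $S$ could be extended by $p$. This contradicts
the maximality of $S$. \qed
\end{proof}

\subsection{Optimal Space by Recolouring}

We now prove Theorem~\ref{thm:recolour}. The segments of all elements
are coloured in rounds $c=1,2,\ldots$, until none is left. In round
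$c$, apply Lemma~\ref{lem:cover} to the family of uncoloured segments,
and give colour $c$ to the pairwise disjoint segments that it selects.
Let $\arrB[p]$ be the colour of the owner of $p$. Every round colours
the owner of some position, so there are $\sigma\le n$ rounds.

\paragraph{The tail is geometric.}
Suppose that $m$ positions have an uncoloured owner at the start of a
round. The uncoloured segments cover these positions, so the selected
segments have total length at least $m/2$. By
Lemma~\ref{lem:segments}(a) they own at least $\tau m/8$ positions.
Thus at most $n(1-\tau/8)^c$ positions remain after $c$ rounds.

\paragraph{Majority sets are preserved.}
Let $S$ be a segment of $x$ with colour $c$. No other segment of
colour $c$ meets $S$. Therefore, for every $p\in S$,
\begin{equation}
\label{eq:same}
\arrA[p]=x \iff S\text{ owns }p \iff \arrB[p]=c .
\end{equation}
If $x$ is a $\tau$-majority of a range $Q$ in $\arrA$, then $Q$ is
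dense for $x$ and so lies in a segment of $x$. By~\eqref{eq:same}, the
majority set of $x$ is also a majority set of $Q$ in $\arrB$.

Conversely, let $c$ be a $\tau$-majority of $Q$ in $\arrB$. Suppose
that no segment of colour $c$ contains $Q$. Apply
Lemma~\ref{lem:segments}(b) to the segments of colour $c$ that meet
$Q$. There is at least one, and they are pairwise disjoint, so summing
shows that $c$ occurs fewer than $\tau|Q|$ times in $Q$, a
contradiction. Hence $Q$ lies in a segment of colour $c$, and
by~\eqref{eq:same} the majority set of $c$ is also a majority set of
$Q$ in $\arrA$. This proves Theorem~\ref{thm:recolour}. \qed

\medskip
Corollary~\ref{cor:space} follows at once. The entries of $\arrB$ are
positive and sum to at most $\sum_{c\ge0}n(1-\tau/8)^c\le8nk$. So
$\arrB$ is determined by the set of its $n$ prefix sums, for which
there are at most $\binom{8nk}{n}\le(8ek)^n$ possibilities.

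\subsection{Optimal Query Time on the Recoloured Array}

From now on we work only with $\arrB$. Let $n_c$ be the number of
occurrences of colour $c$, and put
\[
\lambda_c=k\lceil c/k\rceil^2 .
\]
This is a multiple of $k$, and $\lambda_c\ge c$. For each $g\ge1$, at
most $k$ colours have $\lceil c/k\rceil=g$. By
Theorem~\ref{thm:recolour} and $\tau k\ge1$, together they occur at
most $n(1-\tau/8)^{(g-1)k}\le ne^{-(g-1)/8}$ times. Consequently,
\begin{equation}
\label{eq:sums}
\sum_{c}n_c\lambda_c\le nk\sum_{g\ge1}g^2e^{-(g-1)/8}=\Oh(nk),
\qquad
\sum_{c}\frac{n}{\lambda_c}\le\sum_{g\ge1}\frac{n}{g^2}<2n .
\end{equation}
The space analysis below rests on these two bounds.

\paragraph{Finding candidates.}
The $\tau$-majorities of $\arrB[i,j)$ are the colours that occur there
at least $f=\lceil\tau(j-i)\rceil$ times.

\begin{lemma}
\label{lem:candidates}
Using $\Oh(n\lg k)$ bits we can compute, for any range $[i,j)$ and in
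$\Oh(k)$ time, the number $f$ and a list of at most $4k$ distinct
colours that includes every $\tau$-majority of $\arrB[i,j)$.
\end{lemma}

\begin{proof}
For each \emph{level} $\ell=0,\ldots,\lfloor\lg n\rfloor$, cut $\arrB$
into blocks of length $2^{\ell+1}k$, the last one possibly shorter.
The \emph{window} of a block consists of that block and the next one,
if there is one. For each window, list the colours that occur in it at
least $2^\ell$ times. There are at most $4k$ of them.

For a query, take $\ell=\lfloor\lg f\rfloor$. Since
$j-i\le fk<2^{\ell+1}k$, the query range lies in the window of the
level-$\ell$ block containing $i$. Since $f\ge2^\ell$, the list of
this window includes every $\tau$-majority of the range.

To store the lists, number the windows level by level, from left to
right, and concatenate their lists in this order. A position lies in
at most two windows per level, so colour $c$ is listed at most
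$\sum_\ell 2n_c/2^\ell\le4n_c$ times. The concatenation therefore has
at most $4n$ entries, and by~\eqref{eq:sums} their sum is at most
$4\sum_c n_cc=\Oh(nk)$. Its prefix sums form a compact sequence, and
each entry is the difference of two of them.

There are at most $\sum_\ell(n/(2^{\ell+1}k)+1)=\Oh(n)$ windows. Hence
the following sequences are compact too: the boundaries of the lists
in the concatenation, the number of the first window of each level,
and the values of $f$ and of $\ell$ for $j-i=1,\ldots,n$. Store all
five sequences by Lemma~\ref{lem:compact}. They give $f$ and locate
the required list in $\Oh(1)$ time, and each entry of the list is read
in $\Oh(1)$ time. \qed
\end{proof}

\paragraph{Counting candidates.}
We use two standard devices for sparse bit vectors: dropping chunks of
zeros, and counting ones by scanning from a stored sample (compare
Okanohara and Sadakane~\cite{OS07}). A single scan may take about $k$
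steps. However, the scans for different colours visit different
positions of the same short piece of $\arrB$, so together they also
take at most $k$ steps.

\begin{lemma}
\label{lem:count}
Using $\Oh(n\lg k)$ bits we can compute, for any range $[i,j)$ and any
list $Y$ of distinct colours, the frequency in $\arrB[i,j)$ of every
$c\in Y$, and its leftmost position in the range if it has one, in
$\Oh(|Y|+k)$ total time.
\end{lemma}

\begin{proof}
For each colour $c$, take the bit vector that marks the occurrences of
$c$ in $\arrB$, and pad it with zeros so that it splits into
$\lfloor n/\lambda_c\rfloor+1$ \emph{chunks} of length $\lambda_c$.
Number the chunks from $0$, colour by colour and from left to right.
By~\eqref{eq:sums} there are at most $2n+\sigma\le3n$ of them.

Delete the chunks that contain only zeros, and concatenate the others
into a bit vector $V$. At most $n_c$ chunks of colour $c$ survive, so
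$|V|=\Oh(nk)$ by~\eqref{eq:sums}. The ones of $V$, numbered
$0,\ldots,n-1$, correspond to the pairs $(\arrB[q],q)$ in
lexicographic order. In place of $V$ we store five compact sequences,
using Lemma~\ref{lem:compact}:
\begin{itemize}
\item $\sfirst[c]$, the number of the first chunk of colour $c$;
\item $\sstart[u]$, the total length of the surviving chunks numbered
  below $u$, for $u$ up to and including the total number of chunks;
\item $\spos[r]$, the position of the $r$-th one of $V$, with
  $\spos[n]=|V|$;
\item $\schunk[r]$, the number of the chunk that contains the $r$-th
  one;
\item $\sones[t]$, the number of ones among the first $tk$ bits of
  $V$, for $0\le t\le|V|/k$.
\end{itemize}

For $0\le p\le n$, let $R(c,p)$ count the pairs $(\arrB[q],q)$ that
are lexicographically smaller than $(c,p)$. The frequency of $c$ in
$\arrB[i,j)$ is $R(c,j)-R(c,i)$. If it is positive, the leftmost
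occurrence corresponds to the one numbered $r=R(c,i)$, and its
position in $\arrB$ is
\[
(\schunk[r]-\sfirst[c])\,\lambda_c+\spos[r]-\sstart[\schunk[r]] .
\]
It remains to compute $R(c,p)$ for all $c\in Y$, for a fixed
$p\in\{i,j\}$. Put
\[
u=\sfirst[c]+\lfloor p/\lambda_c\rfloor,
\qquad
v=\min\{\sstart[u]+(p\bmod\lambda_c),\ \sstart[u+1]\}.
\]
Bit $p$ of the vector of colour $c$ lies in chunk $u$. Whether or not
this chunk survives, exactly $v$ surviving bits precede that bit. Only
zeros were deleted, so $R(c,p)$ is the number of ones among the first
$v$ bits of $V$. To find it, set $r=\sones[\lfloor v/k\rfloor]$ and
increment $r$ while $\spos[r]<v$.

We bound the number of increments, using that all chunk lengths are
multiples of $k$. If chunk $u$ was deleted, then $v=\sstart[u]$ is a
multiple of $k$ and there are no increments. Otherwise
$v\equiv p\pmod k$, and there is one increment for each occurrence of
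$c$ among the $p\bmod k$ positions of $\arrB$ just before $p$. These
positions do not depend on $c$, and each holds a single colour. So all
the colours of $Y$ together cause fewer than $k$ increments. The
remaining work is $\Oh(1)$ per colour. \qed
\end{proof}

\paragraph{Answering a query.}
Obtain $f$ and at most $4k$ distinct candidates from
Lemma~\ref{lem:candidates}. Count them by Lemma~\ref{lem:count}, and
report the leftmost position of each candidate whose frequency is at
least $f$. The output has exactly one position from each majority set
of the range in $\arrB$, and by Theorem~\ref{thm:recolour} these are
its majority sets in $\arrA$. The time is $\Oh(k)=\Oh(1/\tau)$, the
space is $\Oh(n\lg k)=\Oh(n\lg(1/\tau))$ bits, and neither array is
accessed. Theorem~\ref{thm:main} follows. \qed

\end{document}
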